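# Approximating Unit Disk Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quality of a placement of a graph in the plane is the length of its longest edge divided by the length of its shortest non-edge. For a unit disk graph given by its adjacencies, quality $O(\log^{2.5}n)$ is known to be achievable in polynomial time, whereas achieving quality $\sqrt{3/2}-\varepsilon$ is NP-hard. We show that no constant quality is achievable unless P = NP. More precisely, for every $K$ it is NP-hard to distinguish induced subgraphs of the square grid from planar graphs that have no placement of quality at most $K$. Hence, recognizing $d$-quasi unit disk graphs is NP-hard for every fixed $0<d\le1$. Unless NP has quasi-polynomial algorithms, our reduction also excludes quality $(\log\log n)^c$ for some $c>0$.

## 1 Introduction

A *placement* of a graph maps its vertices to points in the plane. Its *quality* is the largest distance between two adjacent vertices divided by the smallest distance between two non-adjacent vertices. The graphs with a placement of quality less than 1 are the *unit disk graphs*, that is, the intersection graphs of congruent disks [4]. They include the *grid graphs*, the finite induced subgraphs of the square grid, which are even contact graphs of congruent disks. For $0<d\le1$, a *$d$-quasi unit disk graph* has a placement in which vertices at distance at most $d$ are adjacent and vertices at distance more than 1 are not.

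Unit disk graphs are a standard model for wireless networks, where a placement of good quality supplies *virtual coordinates* to nodes that know only their neighbors [11]. Recognizing unit disk graphs is NP-hard [2] and in fact $\exists\mathbb R$-complete [8], and recognizing subgraphs of the grid is NP-hard as well [1]. Moscibroda et al. [11] therefore initiated the study of approximate placements. Pemmaraju and Pirwani [12] compute a placement of quality $O(\log^{2.5}n)$ for every $n$-vertex unit disk graph. Kuhn et al. [9] proved in 2004 that achieving quality $\sqrt{3/2}-\varepsilon$ is NP-hard, as is realizing $d$-quasi unit disk graphs for $d\ge1/\sqrt2$. To our knowledge this lower bound has not been improved, and it remained open whether constant quality can be achieved in polynomial time.

In this paper we answer this question negatively. For every constant $K$, it is NP-hard to distinguish grid graphs from planar graphs of maximum degree 4 without a placement of quality at most $K$. Moreover, quality $(\log\log n)^c$ cannot be achieved in polynomial time unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$. We first obtain an unbounded gap for drawings whose faces essentially do not overlap, and then remove this restriction. Algorithms are assumed to output rational coordinates.

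Several ingredients have precedents. Dubey et al. [5] proved that bandwidth, the one-dimensional analogue of our problem, has no constant-factor approximation unless P = NP. We borrow from them the ideas of keys on long strands that must find matching keyholes, and of accumulating violations recursively. Our way of finding an almost straight part of a drawing follows the stretching argument of Burago and Kleiner [3], which Dymond et al. [6] extended to Lipschitz bijections onto grids. Lipschitz extensions and nested closed curves were used in a hardness proof by Matoušek and Sidiropoulos [10]. The only external complexity result that we need is a bounded-occurrence form of the PCP theorem [7].

## 2 Weak embeddings of plane graphs

This section treats drawings in which edges may be stretched by a factor $K$ but faces must remain essentially disjoint. We show hardness for a matching problem on words (Section 2.1) and translate it into a plane graph (Section 2.2).

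A *plane graph* is a planar graph with a fixed combinatorial embedding and outer face. A *$C$-drawing* is a crossing-free polyline drawing that respects the embedding, if one is given, has all vertices and bends in $\mathbb Z^2$, and has edges of length at most $C$.

**Lemma 1.** *There is an integer $C_0\ge2$ with the following property. If a graph of maximum degree 4 has a 6-drawing, then replacing every edge by a path of $C_0$ edges yields a grid graph, which has a 1-drawing with the same embedding.*

*Proof.* Regard bends as vertices for the moment. All segments have integer endpoints and bounded length. Hence distances between disjoint segments and angles between incident segments are bounded below by an absolute constant. Scale the drawing by a large even integer $w$. Surround every vertex by a square box of side $\Theta(w)$ that meets no other box and only the incident segments. Outside the boxes the segments are $\Omega(w)$ apart, and we replace them by staircase paths. Inside a box we join the at most four entry points to the center by internally disjoint grid paths with $O(1)$ bends, routed along concentric squares.

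Every original edge is now a grid path of even length at most $cw$, for an absolute integer $c$. It traverses a private square of side $\Omega(w)$, in which a meander can add any even length up to $\Omega(w^2)$. For a large constant $w$ we can thus give all edges length exactly $cw$. Scaling by 2 makes the subgraph induced. ∎

For a closed curve $\gamma$, let $\operatorname{odd}(\gamma)$ be the set of points off $\gamma$ around which $\gamma$ has odd winding number. Let $H$ be a connected bridgeless plane graph whose edges are intervals of length 1, and let $K\ge2$ be an integer. A *weak $K$-embedding* of $H$ is a piecewise linear $K$-Lipschitz map $f\colon H\to\mathbb R^2$ satisfying two conditions.

- **(I)** Every unit disk contains the images of at most $K$ vertices.
- **(II)** There are a face $F_\infty$ and a set $Z$ of area at most 1 such that the sets $\operatorname{odd}(f(\partial F))\setminus Z$, for the faces $F\ne F_\infty$, are pairwise disjoint.

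The *region* of a cycle $C$ not enclosing $F_\infty$ is $\operatorname{odd}(f(C))\setminus Z$. It lies in the convex hull of $f(C)$. Winding numbers are additive, so up to a null set it is the disjoint union of the sets in (II) over the enclosed faces. The region of a subgraph bounded by a cycle is the region of that cycle.

**Lemma 2.** *There is an integer $w=\operatorname{poly}(K)$ such that, in every weak $K$-embedding, a square grid of $w\times w$ faces different from $F_\infty$ has a region of area at least 1.*

*Proof.* By (I), there is an integer $a=\operatorname{poly}(K)$ such that every disk of radius $K+1$ contains fewer than $a$ vertex images. For a suitable $w\ge a$, again by (I), the bottom row contains vertices $v_1,v_2$ with $|f(v_1)-f(v_2)|\ge2Ka+2$. For $1\le i\le a$, let $\gamma_i$ be the path that goes up $i$ steps from $v_1$, follows row $i$, and descends to $v_2$. A strip of width 2 separates the images of the ascending parts from those of the descending parts. Almost every line $\ell$ in this strip is crossed an odd number of times by each $f(\gamma_i)$, and only by its part in row $i$.

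Let $U$ be the union of the sets $\operatorname{odd}(f(\partial F))$ over the faces of the grid. Suppose that $U\cap\ell$ has length less than 1. Its closure, together with all crossing points, consists of finitely many disjoint closed intervals of length less than 1. Modulo 2, $\gamma_1+\gamma_i$ is a sum of face boundaries, so its image has even winding number just outside each interval. Hence $f(\gamma_1)$ and $f(\gamma_i)$ cross each interval with the same parity. Some interval is crossed an odd number of times by $f(\gamma_1)$ and therefore meets the images of all $a$ rows. This contradicts the choice of $a$. Thus $U$ has area at least 2, and $U\setminus Z$ has area at least 1. ∎

### 2.1 Hardness for word matching

A *word instance* consists of a *text* $S\in\{1,\dots,q\}^n$ and *words* $W_1,\dots,W_m$ that together contain each letter exactly as often as $S$ does. It is *solvable* if $S$ is the concatenation of the words in some order. A *$D$-matching* is an injective, letter-preserving partial map $\pi$ from the positions of the words to the positions of the text such that $|\pi(y)-\pi(y')|\le D|y-y'|$ for matched positions $y,y'$ of the same word.

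We start from the following result of Feige [7, Proposition 2.1.2]. A 3SAT formula $\varphi$ can be transformed in polynomial time into a 3CNF formula in which every variable occurs in exactly five clauses. If $\varphi$ is satisfiable, so is the new formula. Otherwise every assignment violates a fixed positive fraction of its clauses. We combine an interval selection gadget in the spirit of Spieksma [14] with a greedy code in the spirit of Schulman and Zuckerman [13].

**Lemma 3.** *For every integer $D\ge2$ there are $q=O(D^4)$ and $\varepsilon=\Omega(1/D)$ such that a 3SAT formula $\varphi$ can be transformed in time $|\varphi|^{\operatorname{poly}(D)}$ into a word instance with the following properties. If $\varphi$ is satisfiable, the instance is solvable. Otherwise it has no $D$-matching of size at least $(1-\varepsilon)n$.*

*Proof.* In Feige's formula, replace the five occurrences of each variable by five new variables linked by a cycle of implications. An assignment violating $k$ clauses of the resulting formula $\psi$ gives an assignment violating at most $5k$ of the former clauses, so a constant gap remains.

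Every variable of $\psi$ occurs with one sign in two clauses $C_1,C_2$ and with the other sign in one clause $C_3$. We use one symbol per clause and an extra symbol $z$. Let $S'$ be the concatenation, over all variables, of the strings $zC_1zC_3zC_2z$. We create a word $zCz$ for every clause $C$. Since every clause has at least two literals, $S'$ contains enough copies of $z$ for these words. Every remaining symbol of $S'$ becomes a word of length one.

The occurrences of $zCz$ in $S'$ correspond to the literals of $C$, and two occurrences of clause words overlap exactly if their literals are complementary. Hence a set of clause words has disjoint occurrences if and only if the clauses can be satisfied simultaneously. In particular, this instance is solvable if $\varphi$ is satisfiable.

**Choosing the code.** Let $b=4(D+1)k$, where $k$ is fixed below. Two strings in $\{1,\dots,q\}^b$ are *close* if there is a $D$-matching of size $k$ from one to the other. Such a map is determined by its domain, its first value, and the signs and absolute values of the differences of consecutive values. The absolute values are positive and sum to at most $Db$. The number of possible maps is therefore at most
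$$(eb/k)^k\cdot b\cdot2^k\cdot(eDb/k)^k\le(q/2)^k$$
for a suitable $q=O(D^4)$. If one string is fixed, each map preserves letters for a $q^{-k}$ fraction of the choices of the other. Thus each string is close to at most a $2^{1-k}$ fraction of all strings, and greedy search finds $2^{k-1}$ *codewords*, no two of which are close.

With $k=O(\log(D|S'|))$ the search respects the time bound, and every symbol $\sigma$ can be given $2D+2$ private codewords $c(\sigma,1),\dots,c(\sigma,2D+2)$. We replace $\sigma$ by their concatenation, both in $S'$ and in the words. This preserves solvability.

**Decoding a matching.** Consider a $D$-matching of size at least $(1-\varepsilon)n$. A codeword in a word is *intact* if at least $3b/4$ of its positions are matched. Its image meets at most $D+1$ consecutive codewords of the text, and these are pairwise different. Those that differ from it receive fewer than $(D+1)k=b/4$ positions in total. So more than $b/2$ positions go to one equal codeword, its *partner*. By injectivity, no codeword of the text is a partner twice.

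The partners of two consecutive intact codewords of a word are at most $2D$ places apart, and their offset is congruent to 1 modulo $2D+2$. Hence they are consecutive. It follows that the words all of whose codewords are intact have disjoint occurrences in $S'$. At most $4\varepsilon n/b=4\varepsilon(2D+2)|S'|$ codewords are not intact, and $|S'|$ is at most seven times the number of clauses. For a suitable $\varepsilon=\Omega(1/D)$, the gap of $\psi$ implies that $\varphi$ is satisfiable. ∎

Using disjoint copies of $\psi$, we can make $n$ exceed any prescribed number.

### 2.2 Hardness for plane graphs

We encode the text by notches in the floor of a long *channel*, and the words by strands of beads inside the channel. If the instance is solvable, the beads fill the notches exactly. Otherwise a weak embedding must bend the walls of the channel or waste area. Walls, floor and beads are all made of smaller copies of the same construction. Bending accumulates length over the levels of this recursion, and waste accumulates area. Both are bounded in terms of $K$, so some channel is almost straight and almost full, and it yields a large matching.

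In this subsection, $O(\cdot)$ hides factors polynomial in $K$ that depend neither on $\varphi$ nor on the parameter $M$ below. We fix an integer $D_0=\operatorname{poly}(K)$, specified in the proof of Lemma 6, and apply Lemma 3 with $D=2D_0$. We set
$$\Lambda=8D_0,\qquad\tau=q\Lambda,\qquad P=3D_0\tau .$$
After that we choose $M$ as a sufficiently large polynomial in $K$, and we assume $n\ge M$. Let $N$ be the smallest multiple of $3(M+2)$ with $N\ge3Pn$, so that $M\le N=O(n)$. Finally, let $R=MN$ and $g=m+1$.

A *tile* $T_k$ of level $k$ is a plane graph bounded by a square cycle with $s_k$ edges per side. The tile $T_0$ is the full grid of side $s_0=wMg$, with $w$ from Lemma 2. For $k\ge1$ we use two kinds of parts. A *padded tile* is a copy of $T_{k-1}$ surrounded by a grid border of width $g$, and it has side $p=s_{k-1}+2g$. A *block* consists of $M\times M$ copies of $T_{k-1}$ glued along their sides.

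The square of $T_k$ has side $s_k=Rp$ and is divided into $R/(M+2)$ horizontal *bands*. Each band consists of a lower *wall*, a channel of height $u=Mp$, and an upper wall. A wall is a row of $R$ padded tiles, and sides that touch are identified. A channel is regarded as a row of $N$ square *slots* of side $u$. It is filled as follows.

- For $1\le j\le n$ let $t_j=N/3+(j-1)P$ and $\ell_j=\Lambda S[j]$. The slots $t_j+1,\dots,t_j+\ell_j$ form the $j$-th *notch*. All notches lie in the middle third of the channel. Every other slot contains a horizontally centered *fixed block*, whose bottom side is glued to the lower wall.
- Position $y$ of the word $W_i$ is represented by a *bead* of $\Lambda W_i[y]$ *free blocks* with *nominal positions* $yP+1,\dots,yP+\Lambda W_i[y]$.
- *Strand* $i$ starts at height $i$ on the left side of the channel, visits the free blocks of $W_i$ in order, and ends at height $i$ on the right side. It is attached to the left and right side of each of these blocks at height $i$ above the bottom of the block. Consecutive blocks at nominal distance $d$ are joined by a path of $du-Ms_{k-1}$ edges. The first and the last path have $Nu/3$ edges each.

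In the embedding, the strands lie above the fixed blocks in the order $1,\dots,m$ from bottom to top. There are as many free blocks as notch slots. Hence every channel contains $N$ blocks, and $T_k$ contains $R^2$ copies of $T_{k-1}$, its *subtiles*. Tiles are connected, bridgeless and of maximum degree 4. The recurrence for $s_k$ gives $R^ks_0\le s_k\le2R^ks_0$.

**Lemma 4.** *If the word instance is solvable, then every $T_k$ has a 6-drawing whose boundary is a square with edges of unit length.*

*Proof.* We use induction on $k$. A solution assigns the free blocks to the notch slots and preserves nominal distances. We center each free block in its slot. Consider a slot whose block belongs to strand $i'$, where $i'=0$ for a fixed block. Strand $i$ passes below the block at height $i$ if $i<i'$, and above it at height $u-m-1+i$ if $i>i'$.

Between consecutive blocks, and at both ends of the channel, there is an empty corridor of width at least $m+1$. There the strands change height one at a time, each on its own vertical grid line. We move the rising strands from top to bottom and then the falling strands from bottom to top. Since the order of the strands is preserved, this creates no crossing.

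A path between blocks at nominal distance $d$ has horizontal length equal to its number of edges. Its vertical length is 0 for $d=1$ and at most $du\le2(d-1)u$ otherwise. A first or last path has horizontal length between $Nu/3$ and $2Nu/3$ and vertical length at most $Nu$. So every route can be divided into the prescribed number of edges, each of integer length between 1 and 5. ∎

Now let $J=M^{M+3}$, and let $f$ be a weak $K$-embedding of $T_J$. We consider only the tiles within one subtile of $T_J$ that does not enclose $F_\infty$. For such a tile $T$ of level $k$, let $a(T)$ be the area of its region divided by $(R^ks_0)^2$. This value is at least the average of $a$ over the subtiles of $T$. By Lemma 2 and the Lipschitz bound,
$$1/w^2\le a(T)=O(1).$$

The *stretch* $v(T)\in\mathbb R^2$ is the mean of $f$ over the right side of $T$ minus its mean over the left side, divided by $s_k$. Clearly $|v(T)|\le2K$. For a wall with subtiles $T'_1,\dots,T'_R$, let $z_0,\dots,z_R$ be the means of $f$ over the vertical sides of its padded tiles. Padding changes the mean over a side by $O(g)$, and $g\le p/M$. Thus
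$$z_i-z_{i-1}=p\,\bigl(v(T'_i)+O(1/M)\bigr).\tag{1}$$

**Lemma 5.** *There are a band, a vector $v$ with $|v|\le2K$, and a number $A\ge1/(4w^2)$ such that, with the slot side $u$ of the band as the unit of length:*

1. *The region of each of its blocks has area at least $A$, and the region of its channel has area at most $(A+O(1/M))N$.*
2. *The average of $|v(T')-v|^2$ over the subtiles $T'$ in its two walls is $O(1/M)$.*

*Proof.* Let $a_k$ be the minimum of $a(T)$ over the tiles of level $k$. The sequence $a_0,\dots,a_{J-1}$ is non-decreasing and, for large $M$, bounded by $M/2$. Hence $a_{k+M}\le a_k+M^{-M-1}$ for some $k$. Define the *excess* $e(T)=a(T)-a_k$, which is non-negative on all levels from $k$ upwards.

Let $T^0$ be a tile of level $k+M$ with excess at most $M^{-M-1}$. For $0\le t<M$, choose $T^{t+1}$ uniformly among the subtiles in the walls of $T^t$. These make up at least a $1/M$ fraction of all subtiles. So the expected excess grows by a factor of at most $M$ per step, and $\mathbb E\,e(T^t)\le1/M$.

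Write $v_t=v(T^t)$. We sum (1) along each wall of $T^t$ and average over the walls. The average of the points $z_0$ differs by $O(Mp)$ from the mean of $f$ over the left side, and likewise on the right. As the side length is $MNp$, we get $\mathbb E[v_{t+1}\mid T^t]=v_t+O(1/M)$. Consequently,
$$\mathbb E|v_{t+1}-v_t|^2=\mathbb E|v_{t+1}|^2-\mathbb E|v_t|^2+O(1/M).$$
These $M$ terms sum to $O(1)$, so one of them is $O(1/M)$. Therefore there is a tile $T$ of some level $l>k$ for which both $e(T)$ and the average of $|v(T')-v(T)|^2$ over the subtiles $T'$ in its walls are $O(1/M)$.

Set $v=v(T)$ and $A=a_k(R^{l-1}s_0/p)^2\ge a_k/4$, where $p=s_l/R$. In the new unit, the region of each subtile has area at least $A/M^2$, so that of each block has area at least $A$. The region of $T$ has area at most $(A+e(T))N^2$. Hence the non-negative amounts by which the areas of the channel regions exceed $AN$ sum to at most $e(T)N^2$. There are at least $N/2$ bands, and averaging over them gives a band with both properties. ∎

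**Lemma 6.** *If $T_J$ has a weak $K$-embedding, then the word instance has a $D$-matching of size at least $(1-\varepsilon)n$.*

*Proof.* We use the band and the unit of length from Lemma 5 and write $\eta=M^{-1/2}$. Let $\alpha\colon[0,N]\to\mathbb R^2$ be the polygonal curve with $\alpha(i/M)=z_i$ for the lower wall, and define $\beta$ in the same way for the upper wall. By (1), Lemma 5 and the Cauchy–Schwarz inequality,
$$\int_0^N\bigl(|\alpha'-v|+|\beta'-v|\bigr)=O(\eta N).\tag{2}$$

**Choosing $D_0$.** There are at least $2N/3$ fixed blocks. Their regions are disjoint, have area at least $A$, and lie within distance $O(1)$ of $\alpha$. By (2), this neighborhood of $\alpha$ has area $O((|v|+\eta)N)$. For large $M$ we conclude that $1/|v|=O(1)$.

Define the *abscissa* of a point $x$ as $\langle x,v\rangle/|v|^2$, and let $\xi(t)$ be the abscissa of $\alpha(t)$. Since $f$ is $K$-Lipschitz, there is a positive integer $D_0=\operatorname{poly}(K)$ with the following two properties.

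- The abscissae of the region of a fixed block in slot $t$ lie within $D_0$ of $\xi(t)$.
- The abscissae of the regions of two blocks of one strand, at nominal distance $d\ge0$, differ by at most $D_0(d+1)$.

None of the estimates so far, including those of Lemma 5, involves $q$, $P$ or $D_0$. So this choice is not circular.

**Comparing shifted intervals.** In the region of each block choose a subset of area exactly $A$, and let $E$ be the union of these subsets. Let $\Gamma$ be the closed polygon formed by $\alpha$, $\beta$ and two segments joining their ends. Modulo 2, it differs from the image of the channel boundary by $2R$ closed curves of diameter $O(1/M)$ and two of diameter $O(1)$. Together with Lemma 5, this shows that the symmetric difference of $E$ and $\operatorname{odd}(\Gamma)$ has area $O(N/M)$.

The winding numbers of $\Gamma$ around $x$ and $x+\tau v$ can differ only if the segment between these points meets $\Gamma$. An edge of $\Gamma$ with direction vector $\delta$ accounts for a parallelogram of such points $x$, of area $\tau|\det(v,\delta)|$. By (2), these areas sum to $O(\eta N)$. Hence $E$ and $E-\tau v$ differ by a set of area $O(\eta N)$.

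For an interval $I$, let $\nu(I)$ be the area of the part of $E$ with abscissa in $I$, divided by $A$. Each block contributes total mass 1 to $\nu$. For every family of disjoint intervals we obtain
$$\sum_I|\nu(I+\tau)-\nu(I)|=O(\eta N).\tag{3}$$

**Selecting notches.** Let $I_j=[\xi(t_j),\xi(t_j)+\ell_j]$. Notch $j$ is *good* if
$$|\xi(t)-\xi(t_j)-(t-t_j)|\le|t-t_j|/P\quad\text{for all }t\in\{0,\dots,N\}\tag{4}$$
and $\nu(I_j)\ge\nu(I_j+\tau)-1$.

If (4) fails, then $t_j$ is an endpoint of an interval with integer ends on which $|\xi'-1|$ has average more than $1/P$. A minimal subfamily of these intervals with the same union covers each point at most twice. By (2), its total length is $O(\eta N)$, so (4) fails for $O(\eta N)$ notches. For two notches $j\neq j'$ satisfying (4),
$$\operatorname{dist}(I_j,I_{j'})\ge(P-1)|j-j'|-\tau>D_0\tau.\tag{5}$$
In particular, (3) applies to these intervals. Since $N=O(n)$, all but $O(\eta n)$ notches are good.

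**Matching beads to notches.** Let notch $j$ be good. The slots $t_j+i$ with $\tau+D_0+1\le i\le\tau+\ell_j-D_0-1$ contain fixed blocks, and by (4) their mass lies in $I_j+\tau$. Thus $\nu(I_j)\ge\ell_j-2D_0-2$. Also by (4), a fixed block in slot $t_j+i$ contributes to $\nu(I_j)$ only if $-D_0\le i\le0$ or $\ell_j<i\le\ell_j+D_0$. So the free blocks contribute at least $\ell_j-4D_0-3>\Lambda(S[j]-1)$. It follows that the letters of the beads contributing to $\nu(I_j)$ sum to at least $S[j]$.

By (5), each bead contributes to at most one good notch. There are only $n$ beads, so all but $O(\eta n)$ good notches have exactly one contributing bead. We match these pairs. In each pair, the letter of the bead is at least the letter of the notch. The letters of all beads and those of all notches have the same sum, so the letters differ in at most $q\cdot O(\eta n)$ pairs, which we discard. For large $M$, at least $(1-\varepsilon)n$ pairs remain.

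Finally, let distinct positions $y,y'$ of one word be matched to $j,j'$. Then (5) gives
$$(P-1)|j-j'|-\tau\le D_0\bigl(P|y-y'|+\tau\bigr).$$
As $(D_0+1)\tau\le2P/3$ and $P\ge24$, this implies $|j-j'|\le2D_0|y-y'|$. ∎

Combining the lemmas gives the result of this section.

**Theorem 1.** *Given a 3SAT formula $\varphi$ and an integer $K\ge2$, one can construct in time $|\varphi|^{2^{\operatorname{poly}(K)}}$ a connected bridgeless plane graph $H$ of maximum degree 4 with the following properties. If $\varphi$ is satisfiable, then $H$ has a 1-drawing. Otherwise $H$ has no weak $K$-embedding.*

*Proof.* Build $T_J$ for the parameter $C_0K$, and let $H$ be its subdivision from Lemma 1. If $\varphi$ is satisfiable, Lemmas 3, 4 and 1 give a 1-drawing. A weak $K$-embedding of $H$ is a weak $C_0K$-embedding of $T_J$, so by Lemmas 6 and 3 it exists only if $\varphi$ is satisfiable. Each of the $J=2^{\operatorname{poly}(K)}$ levels multiplies the size by $\operatorname{poly}(n,K)$. ∎

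## 3 Unit disk graphs

A placement of bounded quality may fold a graph onto itself, so it need not be a weak embedding. We therefore enlarge $H$ such that every placement either yields a weak embedding or covers a smaller copy of the construction with an additional layer of vertices (Section 3.1). Only boundedly many layers fit on top of each other, which gives our hardness results (Section 3.2).

A *$K$-layout* of a graph is a placement in which distinct vertices have distance at least 1 and adjacent vertices have distance at most $K$. From now on, $O(\cdot)$ hides absolute constants only.

### 3.1 Enforcing a weak embedding

Let $H$ be a connected bridgeless plane graph of maximum degree 4. We define rooted graphs $G_0,G_1,\dots$, where $G_0$ is a single vertex. To obtain $G_t$, we line every face of $H$ with a fine grid and put copies of $G_{t-1}$ into small holes of this grid. The holes of different faces form different Cantor-like patterns. This prevents two layers from overlapping with all their holes aligned.

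We use integers $\kappa=O(K)$ and $Q_0=O(K^2)$, which are specified in Property 1 and depend on no other parameter. Let $Q=3Q_0+1$ and $B=Q_0^2+1$. Number the faces of $H$ by binary strings of equal length, and replace each 0 by 0110 and each 1 by 1001. This gives *labels* $\omega_F$ of length $k=O(\log|V(H)|)$. For every ordered pair of distinct faces $F,F'$, some prefix of $\omega_F$ contains more ones than the equally long prefix of $\omega_{F'}$. We set
$$h=26|V(G_{t-1})|,\qquad r_j=10hB^{k-j}\quad(0\le j\le k),\qquad d=4r_0,\qquad s=2\kappa^2|E(H)|Qd.$$

Give every edge of $H$ length $s$. For each face $F$, glue the bottom of a cylinder of height $s$ along the boundary walk of $F$. This *collar* consists of one $s\times s$ square for each edge of the walk. The collars form a planar surface $X$, which we equip with its path metric. The *belt* of $F$ is the part of its collar of height at most $Qd$, and the *rings* of $F$ are the $Q$ closed curves at heights $d,2d,\dots,Qd$.

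We divide each belt into $d\times d$ cells. Every cell in the belt of $F$ contains a *cluster* of open $h\times h$ squares, called *holes*. In the coordinates of the cell, their lower left *corners* are the points
$$\Bigl(2r_0+\sum_{j=1}^k\delta_jr_j,\ r_0\Bigr),$$
where $\delta_j\in\{0,\dots,B-1\}$ if $\omega_F[j]=1$, and $\delta_j=0$ otherwise. A *$j$-corner* is a corner with $\delta_{j+1}=\dots=\delta_k=0$. The $j$-corners are pairwise at least $r_j$ apart, and every point of a hole is within distance $r_j$ of a $j$-corner of its cluster. A cluster has $B^i$ $j$-corners, where $i$ is the number of ones among the first $j$ symbols of $\omega_F$.

The *sheet* is the unit grid on the squares of $X$ without the vertices inside holes. To keep the degree at most 4, we delete its vertical edges at the vertices of $H$. The graph $G_t$ consists of the sheet and two kinds of additions.

- In each hole we restore the horizontal grid path from the midpoint of the left side to the center. We identify the center with the root of a new copy of $G_{t-1}$.
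- At the top midpoint of one square of the outer collar we attach a path of $(4s|V(H)|)^2$ edges. Its other end is the root of $G_t$.

All graphs $G_t$ are connected, planar and of maximum degree at most 4. It is essential that the bound in the next lemma depends neither on $t$ nor on $K$.

**Lemma 7.** *If $H$ has a 1-drawing, then every $G_t$ has a straight-line 6-drawing in which the root is the unique leftmost point.*

*Proof.* We use induction on $t$. Scale the drawing of $H$ by $4s$ and offset each face boundary into its face by $s$ in the maximum norm. This gives interior-disjoint trapezoids, one for each side of an edge. Each has height $s$, a base of length $4s$, and a top of length between $2s$ and $6s$.

Map each square of $X$ onto its trapezoid, affinely on either side of the diagonal from $(0,0)$ to $(s,s)$. Up to symmetries of the grid, the linear parts send $(1,0)$ to $(a,0)$ with $a\in\{2,\dots,6\}$, and $(0,1)$ to $(a',1)$ with $a'\in\{-1,0,1\}$. No grid edge crosses the diagonal, so we obtain a straight-line 6-drawing of the sheet.

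No hole meets the diagonal. Hence the image of a hole contains the open disk of radius $h/4>6|V(G_{t-1})|$ around its center, and the path to the center is an axis-parallel segment. We insert the drawing of $G_{t-1}$ without distortion, rotated to point away from this segment.

Finally, enlarge the bounding box of the drawing by 1 in each direction. It contains at most $(4s|V(H)|)^2$ grid points. We route the path to the root along a simple grid path through the outer face until it first reaches the left side of this box, and continue straight to the left. ∎

**Property 1.** *There are integers $\kappa=O(K)$ and $Q_0=O(K^2)$, with $K\le\kappa\le Q_0$, such that for every $K$-layout of $G_t$ the positions of the sheet vertices extend to a $\kappa$-Lipschitz map $f\colon X\to\mathbb R^2$ that is linear on grid edges. Moreover, let $10h\le r\le s$. Among any points of $X$ that are pairwise at least $r$ apart, at most $Q_0$ are mapped into a disk of radius $10\kappa r$.*

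*Proof.* Walking around a square hole or a deleted edge lengthens a path by at most a constant factor. So the layout of the sheet vertices is $O(K)$-Lipschitz for the metric of $X$. We extend each coordinate to the grid points inside the holes with the same Lipschitz constant and then interpolate bilinearly.

Each of the given points lies in an axis-parallel square of side $r/3$ inside a square of $X$. These small squares are disjoint. Each contains $\Omega(r^2)$ sheet vertices, because the corners of the holes lie in a lattice of spacing $10h$. For the points under consideration, all these vertices are mapped into a disk of radius $11\kappa r$, which can hold only $O(\kappa^2r^2)$ vertices. ∎

Given a $K$-layout of $G_t$, we call a copy of $G_{t-1}$ *covered* if each of its vertices lies within distance $\kappa$ of a sheet vertex.

**Lemma 8.** *If $G_t$ has a $K$-layout in which no copy of $G_{t-1}$ is covered, then $H$ has a weak $Q_0$-embedding.*

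*Proof.* Let $f$ be the map from Property 1. For each hole, choose a vertex of its copy that is farther than $\kappa$ from all sheet vertices, and call its position the *witness* of the hole. A witness lies within $2\kappa h$ of the image of the corner of its hole. Every point of $X$ outside the holes is within distance 1 of a sheet vertex. Hence $f$ maps only points of holes to witnesses.

**Separating the patterns.** Let $F\ne F'$ be faces. We claim that every cluster of $F$ has a witness outside the image of the belt of $F'$. Otherwise each witness of this cluster is the image of a point in a hole of $F'$. The 0-corners of the clusters of $F'$ involved are then mapped within $3\kappa r_0$ of the image of our 0-corner. By Property 1, at most $Q_0$ clusters of $F'$ are involved.

Choose $j$ such that a cluster of $F$ has at least $B$ times as many $j$-corners as a cluster of $F'$. Every $j$-corner of our cluster is mapped within $2\kappa r_j$ of the image of a $j$-corner of an involved cluster. By Property 1, each of the latter serves at most $Q_0$ of the former. Thus $B\le Q_0^2$, a contradiction.

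**Defining the inside of a face.** For $x\in\mathbb R^2$, let $m_F(x)$ be the number of rings $\gamma$ of $F$ with $x\in\operatorname{odd}(f(\gamma))$. Outside the image of the belt of $F$, the images of all its rings have the same winding number as $f(\partial F)$. At such points $m_F$ equals $Q$ on $\operatorname{odd}(f(\partial F))$ and 0 elsewhere. Distinct rings are at least $d$ apart, so by Property 1 a disk of radius $10\kappa d$ meets the images of at most $Q_0$ of them. Therefore
$$|m_F(x)-m_F(x')|\le Q_0\quad\text{whenever }|x-x'|\le10\kappa d.\tag{6}$$

Let $Y_F$ be the union of the belts of all other faces. As $H$ is connected and bridgeless, $Y_F$ contains $H$ and is connected. By the claim, every point of $f(Y_F)$ lies within $3\kappa d$ of a witness at which $m_F$ is 0 or $Q$. So each point of $f(Y_F)$ satisfies $m_F\le Q_0$ or $m_F\ge2Q_0+1$. By (6) and connectivity, the same alternative holds throughout $f(Y_F)$. In the first case let $\mu_F=m_F$. In the second case we call $F$ *inverted* and let $\mu_F=Q-m_F$. In both cases
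$$\mu_F\le Q_0\quad\text{on }f(Y_F).\tag{7}$$

**Showing disjointness.** Suppose that $\mu_F(x)=\mu_{F'}(x)=Q$ for distinct faces $F,F'$. Walk from $x$ to a point of $f(H)$ in steps of length at most $\kappa d$. By (7), there is a first point $x'$ at which one of the two values, say $\mu_F$, is less than $Q$. By (6), both values are at least $2Q_0+1$ at $x'$. Since $0<\mu_F(x')<Q$, the point $x'$ lies in the image of the belt of $F$ and hence in $f(Y_{F'})$. This contradicts (7) for $F'$.

At points far away, $\mu_F=Q$ for every inverted face. So at most one face is inverted. We take it as $F_\infty$, or take any face if none is inverted. Let $Z$ be the image of all belts. We have shown that the sets $\operatorname{odd}(f(\partial F))\setminus Z$ with $F\ne F_\infty$ are pairwise disjoint. The area of $Z$ is at most $\kappa^2\cdot2|E(H)|sQd=s^2$.

After dividing all lengths by $s$, the restriction of $f$ to $H$ is $\kappa$-Lipschitz and satisfies (II). The vertices of $H$ are pairwise at least $s$ apart in $X$, so (I) follows from Property 1 with $r=s$. ∎

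### 3.2 Hardness for grid graphs

It remains to choose the depth of the recursion such that the layers no longer fit.

**Theorem 2.** *Given a 3SAT formula $\varphi$ and an integer $K\ge2$, one can construct in time $|\varphi|^{2^{\operatorname{poly}(K)}}$ a connected planar graph $G$ of maximum degree 4 with the following properties. If $\varphi$ is satisfiable, then $G$ is a grid graph. Otherwise $G$ has no placement of quality at most $K$.*

*Proof.* Take $\kappa$ and $Q_0$ from Property 1 for $C_0K$-layouts, and let $H$ be the graph of Theorem 1 for the parameter $Q_0$. Let $t^*=(2\kappa+1)^2$. We obtain $G$ from $G_{t^*}$ by replacing every edge by a path of $C_0$ edges. Since $B^k=|V(H)|^{O(\log K)}$, we have
$$|V(G_t)|\le|V(G_{t-1})|^{O(1)}\cdot|V(H)|^{O(\log K)}.$$
Thus $G$ has size $|V(H)|^{2^{O(K^2)}}$, and the time bound follows. If $\varphi$ is satisfiable, then $G$ is a grid graph by Lemmas 7 and 1.

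Let $\varphi$ be unsatisfiable. We show by induction that every $C_0K$-layout of $G_t$ has a vertex with at least $t+1$ vertices, including itself, within distance $\kappa$. This is clear for $t=0$. For $t\ge1$, Theorem 1 and Lemma 8 show that some copy of $G_{t-1}$ is covered. By induction, this copy has a vertex with $t$ vertices of the copy within distance $\kappa$. A sheet vertex lies within that distance as well, which completes the induction.

A disk of radius $\kappa$ contains at most $(2\kappa+1)^2$ points at mutual distance at least 1. Hence $G_{t^*}$ has no $C_0K$-layout. The vertices of $G_{t^*}$ are pairwise non-adjacent in $G$. So a placement of $G$ of quality at most $K$, scaled to make its shortest non-edge have length 1, would restrict to such a layout. ∎

Our main result follows by choosing $K$ constant or slowly growing.

**Theorem 3.** *The following statements hold.*

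1. *For every constant $K$, no polynomial-time algorithm computes a placement of quality at most $K$ for every unit disk graph, unless $\mathrm P=\mathrm{NP}$.*
2. *There is a constant $c>0$ such that no polynomial-time algorithm computes a placement of quality $O((\log\log n)^c)$ for every $n$-vertex unit disk graph, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$.*
3. *For every fixed $0<d\le1$, recognizing $d$-quasi unit disk graphs is NP-hard, even for planar graphs of maximum degree 4.*

*The first two statements hold even if the input is promised to be a grid graph.*

*Proof.* For constant $K$, the reduction of Theorem 2 takes polynomial time. We run the assumed algorithm on $G$ for its polynomial time bound and accept if it returns a placement of quality at most $K$. This decides whether $\varphi$ is satisfiable.

For the second statement, let $K=\lfloor(\log\log|\varphi|)^{2c}\rfloor$. If $c$ is small enough and $\varphi$ is large, the reduction takes time at most $|\varphi|^{\log|\varphi|}$. The number $n$ of vertices of $G$ then satisfies $\log\log n\le2\log\log|\varphi|$, so $(\log\log n)^c=o(K)$. The same test decides satisfiability in time $|\varphi|^{O(\log|\varphi|)}$.

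Finally, every grid graph is a $d$-quasi unit disk graph, and every $d$-quasi unit disk graph has a placement of quality at most $1/d$. The third statement is thus Theorem 2 with $K\ge1/d$. ∎

The best quality achievable in polynomial time remains undetermined between $(\log\log n)^c$ and $O(\log^{2.5}n)$. Since our reduction relies on cycles, it also leaves open whether constant quality can be achieved for trees.
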